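\documentclass[11pt]{article}
\usepackage[left=.8in, right=.8in, top=.9in, bottom=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\herm}{Herm}
\DeclareMathOperator{\vol}{vol}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\start}{\mathrm{start}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{openProb}{Open Problem}

\title{A Convexity Proof of the Running Time Lower Bound for\\ Two-Way Quantum Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

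\maketitle

\begin{abstract}
Remscrim proved that the nonregularity $D_L(n)$ of a language $L$ is at most polynomial in the expected running time $T(n)$ of any two-way finite automaton with quantum and classical states (2QCFA) that recognizes $L$ with bounded error. In particular, these machines need exponential time to recognize palindromes.

We give a short proof of this theorem. Whenever the head enters a prefix of the input, we replace that prefix, with small probability, by a random one. The Danzer--Gr\"unbaum volume argument shows that two dissimilar prefixes can be made \emph{exactly} indistinguishable in this way, while a fast machine is unlikely to meet any replacement. The proof needs no norms of operators, no truncation of the computation, and no estimate of how errors accumulate. It also improves the constants: for $k$ quantum basis states, $d$ classical states, and error $\epsilon$, it gives $T(n) \geq \frac{1-2\epsilon}{2} D_L(n)^{1/(k^4d^2)}$ for every $n$.
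\end{abstract}

\section{Introduction}\label{sec:intro}

A constant number of qubits can add a great deal to the power of a finite automaton. Ambainis and Watrous \cite{AW02} introduced the two-way finite automaton with quantum and classical states (2QCFA), and showed that one qubit suffices to recognize $\{a^mb^m : m \in \mathbb{N}\}$ in expected polynomial time and the language $L_{pal}$ of palindromes over $\{a,b\}$ in expected time $2^{O(n)}$, both with bounded error. Two-way probabilistic automata need exponential time for the first language \cite{GW86} and cannot recognize the second \cite{DS92}.

Dwork and Stockmeyer \cite{DS90} bounded the running time of a probabilistic automaton from below in terms of the \emph{nonregularity} $D_L(n)$ of its language, which counts the prefixes that can be told apart by inputs of length at most $n$. Remscrim \cite{Rem21} established the quantum counterpart. His main theorem states that if a 2QCFA with $k$ quantum basis states and $d$ classical states recognizes $L$ with error $\epsilon<\frac12$ in expected time $T(n)$, then
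\begin{equation}\label{eq:old}
T(n) \geq \frac{(1-2\epsilon)^2}{16\sqrt{2}\,k^4d^2}\, D_L(n)^{\frac{1}{k^4d^2}} \qquad \text{for all sufficiently large } n.
\end{equation}
He derived from it lower bounds for palindromes and for word problems of groups, and extended it to quantum Turing machines (QTMs) with sublogarithmic space. The theorem remains in use in the form \eqref{eq:old}, for example in Say's recent work on space bounds for polynomial-time quantum computation \cite{Say26}. We know of no earlier proof other than the original one.

In this paper, we give a simpler proof, which yields a slightly stronger statement.

\begin{theorem}\label{thm:intro}
If a 2QCFA with at most $k$ quantum basis states and at most $d$ classical states recognizes $L$ with error $\epsilon<\frac12$, in expected time at most $T(n)$ on inputs of length at most $n$, then
\[T(n) \geq \frac{1-2\epsilon}{2}\, D_L(n)^{\frac{1}{k^4d^2}} \qquad \text{for every } n.\]
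\end{theorem}

\begin{corollary}[\cite{Rem21}]\label{cor:pal}
Every bounded-error 2QCFA for $L_{pal}$ has expected running time $2^{\Omega(n)}$.
\end{corollary}

Both proofs cut the input as $xy$ and describe the prefix $x$ by a table of at most $k^4d^2$ real numbers. The original proof then finds two prefixes whose tables are \emph{close}, and most of its work goes into making use of closeness. It puts the machine in a normal form, truncates the computation, and verifies that the resulting transfer operators are quantum channels. It controls the growth of the error along a crossing sequence by contractivity of the trace norm, and pays for the truncation with Markov's inequality. Finally, it passes through Choi matrices and a chain of norm inequalities in order to pack Euclidean balls.

We arrange instead for two tables to be \emph{equal}, by allowing the prefix to be redrawn at random each time the head enters it. There are three steps.
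\begin{enumerate}
\item The outcome of such a run depends on the distribution of the prefix only through the average table (Lemma~\ref{lem:linear}).
\item If the prefix is $x$ with probability at least $1-\lambda$, then the probability of giving the correct answer for $xy$ drops by at most $\lambda T(n)$ (Lemma~\ref{lem:rare}).
\item For $\lambda=D_L(n)^{-1/(k^4d^2)}$, two such distributions, concentrated on dissimilar prefixes, have the same average table (Lemma~\ref{lem:overlap}).
\end{enumerate}
One experiment cannot both accept and reject with probability above $\frac12$, so $1-\epsilon-\lambda T(n) \leq \frac12$. This is the theorem.

The ingredients have a long history. Summarizing a prefix by a table goes back to Shepherdson \cite{She59}, crossing sequences to Hennie \cite{Hen65}, and counting prefixes by a packing argument to Rabin \cite{Rab63}. Probabilistic tables appear in \cite{GW86,DS90}. Our quantum tables are an untruncated version of Remscrim's transfer operators (he mentions that such a version can be defined), and the parameter count is his. Ablayev, Ambainis, Khadiev, and Khadieva \cite{AAKK18} earlier rounded similar tables for memoryless quantum protocols, with a loss exponential in the number of rounds. The proof of Lemma~\ref{lem:overlap} is the argument of Danzer and Gr\"unbaum \cite{DG62} for antipodal sets, with a general ratio in place of $\frac12$; their theorem was applied to distinguishability of states in \cite{LGA22}. Making two nearby objects identical by mixing a little into each is a standard device for lower bounds in Huber's contamination model \cite[Section 5]{CGR18}, and it also underlies the Alicki--Fannes inequality \cite{AF04}. Our contribution is to combine these ideas through a run in which the prefix is resampled, so that the analytic part of the original proof is no longer needed.

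Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:crossing} defines tables and resampled runs, and carries out the first two steps. Section~\ref{sec:lower} carries out the third, proves Theorem~\ref{thm:intro} and Corollary~\ref{cor:pal}, and treats machines that reject by looping. Section~\ref{sec:qtm} deduces the bound for QTMs, and Section~\ref{sec:discussion} closes with an open problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Computation}

Let $Q$ be a finite set of quantum basis states. The Hermitian operators on $\mathbb{C}^Q$ form a real vector space $\herm(\mathbb{C}^Q)$ of dimension $|Q|^2$. It is spanned by the \emph{density operators}, which are the positive semidefinite operators of trace $1$.

A \emph{selective quantum operation} with a finite set $R$ of results is a family $(\Phi_r)_{r \in R}$ of linear maps on $\herm(\mathbb{C}^Q)$ of the form $\Phi_r(\rho)=\sum_j E_{r,j}\rho E_{r,j}^\dagger$, where $\sum_{r,j}E_{r,j}^\dagger E_{r,j}$ is the identity. Applied to a density operator $\rho$, it returns $r$ with probability $\Tr \Phi_r(\rho)$, and then leaves the register in the state $\Phi_r(\rho)/\Tr\Phi_r(\rho)$. When several operations are applied in turn, the normalizing factors cancel. Thus the probability of a sequence of results is obtained by applying the corresponding maps to $\rho$ in order and taking the trace.

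\subsection{The 2QCFA Model}

We use the general model of \cite{Rem21}, with arbitrary complex amplitudes. A 2QCFA $N$ over a finite alphabet $\Sigma$ has a quantum register with basis $Q$ and a finite set $C$ of classical states. Two distinct states $c_\acc,c_\rej \in C$ are halting, and we write $\widehat{C}=C\setminus\{c_\acc,c_\rej\}$. On input $w$, the read-only tape holds $\#_L w \#_R$. The machine begins with its head on $\#_L$, in a classical state $c_\start \in \widehat{C}$, and with its register in the state $\rho_\start=|q_\start\rangle\langle q_\start|$. In each step it applies a selective quantum operation determined by the classical state and the scanned symbol. The classical state, the scanned symbol, and the result then determine the next classical state and a move of the head by at most one cell. The head never leaves the tape.

We say that $N$ has \emph{error} $\epsilon$ for $L$ on input $w$ if it accepts with probability at least $1-\epsilon$ when $w\in L$, and with probability at most $\epsilon$ when $w \notin L$. It \emph{recognizes} $L$ with error $\epsilon$ if this holds on every input. All time bounds are assumed to be at least $1$.

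Fix a tape, a classical state, and a head position. A \emph{branch} from this starting point is a finite sequence $\pi$ of results of successive steps, and $|\pi|$ is its length. A branch determines the classical states, head positions, and operations along it. Let $\Phi_\pi$ be the composition of the corresponding maps $\Phi_r$. If the register starts in the state $\rho$, then $\pi$ is followed with probability $\Tr\Phi_\pi(\rho)$.

If no branch in a set $\Pi$ extends another, then these events are disjoint, so $\sum_{\pi\in\Pi}\Tr\Phi_\pi(\rho) \leq 1$ for every density operator $\rho$. Each $\Phi_\pi(\rho)$ is positive semidefinite, so its entries are bounded in absolute value by its trace. Hence $\sum_{\pi\in\Pi}\Phi_\pi$ converges absolutely to a linear map on $\herm(\mathbb{C}^Q)$.

\section{Crossing Sequences with a Resampled Prefix}\label{sec:crossing}

Fix a 2QCFA $N$ with $|Q|\leq k$ and $|C| \leq d$. On input $xy$, cut the tape between $\#_Lx$ and $y\#_R$. The computation splits into \emph{phases}, each of which lasts until the head crosses the cut or the machine halts. Left and right phases alternate. The first phase is a left phase and begins on $\#_L$. Every later left phase begins on the last symbol of $\#_Lx$, and every right phase begins on the first symbol of $y\#_R$. The \emph{crossing sequence} of a halting computation is the list $(c_1,\ldots,c_j)$ of classical states in which its phases end. Its last entry is $c_\acc$ or $c_\rej$.

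\subsection{The Table of a Prefix}

\begin{definition}\label{def:table}
For $c\in\widehat{C}$ and $c'\in C$, let $A_x^{c,c'}=\sum_\pi\Phi_\pi$, where $\pi$ ranges over the branches that form one complete left phase, beginning in state $c$ on the last symbol of $\#_Lx$ and ending in state $c'$. Define $A_x^{*,c'}$ in the same way for a phase that begins in state $c_\start$ on $\#_L$, and define $B_y^{c,c'}$ in the same way for a right phase. The \emph{table} of $x$ is
\[A_x=\big(A_x^{c,c'} : c\in\widehat{C}\cup\{*\},\ c'\in C\big).\]
\end{definition}

No complete phase extends another with the same starting point, so these sums converge. A phase reads only its own side of the cut, so $A_x$ does not depend on $y$, and $B_y^{c,c'}$ does not depend on $x$. A table consists of at most $d(d-1)$ linear maps on a real space of dimension at most $k^2$. We may therefore regard it as a point of $\mathbb{R}^m$, where
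\begin{equation}\label{eq:dim}
m=k^4d(d-1)<k^4d^2.
\end{equation}

\subsection{Definition and Properties of Resampled Runs}

\begin{definition}\label{def:resampled}
Let $\mu$ be a probability distribution on a finite set of strings. In the \emph{resampled run} on $(\mu,y)$, the machine $N$ operates as usual, except that before each left phase (including the first) a string $x$ is drawn independently from $\mu$, and that phase is carried out on $\#_Lx$. The draw does not affect the classical state or the quantum register. All right phases are carried out on $y\#_R$. Let $P_\acc(\mu,y)$ and $P_\rej(\mu,y)$ be the probabilities that this run accepts and rejects, and let $A_\mu=\sum_x\mu(x)A_x$.
\end{definition}

A resampled run need not correspond to any input, and it need not halt. It is nevertheless a well-defined random experiment, so $P_\acc(\mu,y)+P_\rej(\mu,y)\leq 1$.

\begin{lemma}\label{lem:linear}
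If $A_\mu=A_{\mu'}$, then every crossing sequence has the same probability in the resampled runs on $(\mu,y)$ and $(\mu',y)$. In particular, $P_\acc(\mu,y)=P_\acc(\mu',y)$.
\end{lemma}
\begin{proof}
The run on $(\mu,y)$ halts with crossing sequence $(c_1,\ldots,c_j)$ with probability
\[\Tr\Big(\big(\cdots\circ B_y^{c_3,c_4}\circ A_\mu^{c_2,c_3}\circ B_y^{c_1,c_2}\circ A_\mu^{*,c_1}\big)(\rho_\start)\Big),\]
where there are $j$ factors. To see this, expand each factor into its defining sum. A term chooses a prefix for each left phase and a branch for each phase, so the terms correspond bijectively to the histories of the run with this crossing sequence. The value of a term is the product of the probabilities of the draws and the trace of the composed maps applied to $\rho_\start$, which is the probability of that history. The displayed expression involves $\mu$ only through $A_\mu$.
\end{proof}

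For a halting branch $\pi$ of the ordinary computation on $xy$, let $p(\pi)=\Tr\Phi_\pi(\rho_\start)$ be its probability.

\begin{lemma}\label{lem:rare}
Let $0\leq\lambda\leq1$ and suppose that $\mu(x)\geq1-\lambda$. If $N$ has expected running time at most $T$ on $xy$, then
\[P_\acc(\mu,y)\geq\Pr[N\text{ accepts }xy]-\lambda T \qquad\text{and}\qquad P_\rej(\mu,y)\geq\Pr[N\text{ rejects }xy]-\lambda T.\]
\end{lemma}
\begin{proof}
A halting branch $\pi$ on $xy$ has at most $|\pi|$ left phases. Hence the probability that the resampled run draws $x$ every time and follows $\pi$ is at least
\begin{equation}\label{eq:branch}
(1-\lambda)^{|\pi|}\,p(\pi)\ \geq\ p(\pi)-\lambda|\pi|\,p(\pi).
\end{equation}
These events are disjoint for distinct $\pi$. Sum over the accepting branches, or over the rejecting branches, and use $\sum_\pi|\pi|\,p(\pi)\leq T$.
\end{proof}

\section{Lower Bounds on the Running Time of 2QCFA}\label{sec:lower}

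\subsection{Nonregularity}

Let $L\subseteq\Sigma^*$. Strings $x,x'$ are $(L,n)$-\emph{dissimilar} if there is a string $y$ such that $xy$ and $x'y$ both have length at most $n$ and exactly one of them lies in $L$. The \emph{nonregularity} $D_L(n)$ is the largest size of a set of pairwise $(L,n)$-dissimilar strings of length at most $n$ \cite{DS90}.

\subsection{The Quantum Dwork--Stockmeyer Lemma}

The remaining ingredient is a fact about an arbitrary finite family of points.

\begin{lemma}\label{lem:overlap}
Let $(A_x)_{x\in X}$ be a finite family of points of $\mathbb{R}^m$, and let $0<\lambda\leq1$ satisfy $|X|\lambda^m>1$. Then there are distinct $x,x'\in X$ and probability distributions $\mu,\mu'$ on $X$ such that
\[\mu(x)\geq1-\lambda,\qquad \mu'(x')\geq1-\lambda,\qquad \sum_{z\in X}\mu(z)A_z=\sum_{z\in X}\mu'(z)A_z.\]
\end{lemma}
\begin{proof}
Let $K$ be the convex hull of the points, and let $\ell\leq m$ be its dimension. Measure volume in the affine hull of $K$ (by counting, if $\ell=0$), so that $0<\vol K<\infty$. For each $x\in X$, the set $K_x=(1-\lambda)A_x+\lambda K$ lies in $K$ and has volume $\lambda^\ell\vol K\geq\lambda^m\vol K$. These volumes add up to more than $\vol K$, so $K_x$ and $K_{x'}$ share a point for some $x\neq x'$. That point is a convex combination of the $A_z$ with weight at least $1-\lambda$ on $x$, and also one with weight at least $1-\lambda$ on $x'$.
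\end{proof}

We now prove Theorem~\ref{thm:intro}, in a form that concerns a single value of $n$.

\begin{theorem}\label{thm:main}
Let $L\subseteq\Sigma^*$, $n\in\mathbb{N}$, and $\epsilon\in[0,\frac12)$. Let $N$ be a 2QCFA with at most $k$ quantum basis states and at most $d$ classical states. If, on every input of length at most $n$, $N$ has error $\epsilon$ for $L$ and expected running time at most $T$, then
\[T\geq\frac{1-2\epsilon}{2}\,D_L(n)^{\frac{1}{k^4d^2}}.\]
\end{theorem}
\begin{proof}
If $D_L(n)=1$, the claim follows from $T\geq1$. Otherwise, let $X$ be a set of $D_L(n)$ pairwise $(L,n)$-dissimilar strings, and put $\lambda=|X|^{-1/(k^4d^2)}<1$. By \eqref{eq:dim}, $|X|\lambda^m>1$. Lemma~\ref{lem:overlap}, applied to the tables, gives distinct $x,x'\in X$ and distributions $\mu,\mu'$ with $\mu(x),\mu'(x')\geq1-\lambda$ and $A_\mu=A_{\mu'}$.

Let $y$ witness the dissimilarity of $x$ and $x'$. By symmetry, we may assume that $xy\in L$ and $x'y\notin L$. The expected running time on $x'y$ is finite, so $N$ halts on it almost surely, and rejects it with probability at least $1-\epsilon$. By Lemmas~\ref{lem:rare} and~\ref{lem:linear},
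\[1-\epsilon-\lambda T\ \leq\ P_\acc(\mu,y)\ =\ P_\acc(\mu',y)\ \leq\ 1-P_\rej(\mu',y)\ \leq\ \epsilon+\lambda T.\]
Therefore $T\geq(1-2\epsilon)/(2\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pal}]
Distinct strings $x,x'\in\{a,b\}^{\lfloor n/2\rfloor}$ are $(L_{pal},n)$-dissimilar, as witnessed by the reversal of $x$. Hence $D_{L_{pal}}(n)\geq2^{\lfloor n/2\rfloor}$, and Theorem~\ref{thm:main} gives $T(n)\geq\frac{1-2\epsilon}{2}\,2^{\lfloor n/2\rfloor/(k^4d^2)}$.
\end{proof}

\subsection{Machines That Reject by Looping}

A finite bound on the expected running time forces a machine to halt almost surely. However, \cite{Rem21} also allows rejection by looping, and the proof there uses the time bound only on members of $L$. The next proposition covers that reading of the theorem, by charging for time only on accepting branches. Its conclusion is still stronger than \eqref{eq:old}.

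\begin{proposition}\label{prop:loop}
In Theorem~\ref{thm:main}, replace the bound on the expected running time by the assumption that $\sum_{\pi\text{ accepting}}|\pi|\,p(\pi)\leq T$ on every $w\in L$ of length at most $n$. Then
\[T\geq\frac{(1-2\epsilon)^2}{6}\,D_L(n)^{\frac{1}{k^4d^2}}.\]
\end{proposition}
\begin{proof}
Again we may assume that $D_L(n)\geq2$. Choose $\lambda,x,x',\mu,\mu',y$ as before, and put $\gamma=1-2\epsilon$ and $s=2T/\gamma$. By Lemma~\ref{lem:linear}, the runs on $(\mu,y)$ and $(\mu',y)$ have the same probability $P$ of accepting with at most $s$ left phases.

The accepting branches on $xy$ of length greater than $s$ have total probability at most $T/s=\gamma/2$. Summing \eqref{eq:branch} over the other accepting branches gives $P\geq1-\epsilon-\gamma/2-\lambda T$.

If the run on $(\mu',y)$ accepts with at most $s$ left phases, then either one of its first $\lfloor s\rfloor$ draws differs from $x'$, or it draws $x'$ every time and follows an accepting branch on $x'y$. Hence $P\leq\lambda s+\epsilon$. Together, the two bounds give $\gamma/2\leq\lambda(T+s)\leq3\lambda T/\gamma$, that is, $T\geq\gamma^2/(6\lambda)$.
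\end{proof}

\section{Lower Bounds on the Running Time of Small-Space QTMs}\label{sec:qtm}

We consider classically controlled QTMs with intermediate measurements \cite{Wat03,Rem21}. Such a machine is a 2QCFA equipped with a classical work tape and a work tape of qubits, each with a classical head. In each step, the quantum operation acts on the internal register and the scanned qubit. The reduction in the following proof is the one used in \cite[Section 5]{Rem21}.

\begin{theorem}\label{thm:qtm}
Suppose that a QTM $M$ recognizes $L$ with error $\epsilon<\frac12$, and that on inputs of length at most $n$ it runs in expected time at most $T(n)$ and space at most $S(n)\geq1$. Then there is a constant $b>0$, depending only on $M$, such that for every $n$,
\[T(n)\geq\frac{1-2\epsilon}{2}\,D_L(n)^{2^{-bS(n)}}.\]
\end{theorem}
\begin{proof}
Fix $n$. Form a 2QCFA whose classical state holds the control state of $M$, the positions of both work heads, and the first $S(n)$ classical work cells. Its quantum register holds the internal register of $M$ and the first $S(n)$ work qubits. It simulates $M$ step by step, halts when $M$ does, and rejects if a work head would leave these cells. On inputs of length at most $n$, it has the same acceptance probability and expected running time as $M$. Its numbers of states satisfy $k^4d^2\leq2^{bS(n)}$ for a suitable $b$, so Theorem~\ref{thm:main} applies.
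\end{proof}

This recovers the QTM bound of \cite{Rem21}, without its extra factor $2^{-bS(n)}$ or its hypothesis $S(n)=o(\log\log D_L(n))$. In particular, if $L=L_{pal}$ and $S(n)=o(\log n)$, then $T(n)\geq2^{n^{1-o(1)}}$. For machines that reject by looping, Proposition~\ref{prop:loop} gives the same bound with the constant $(1-2\epsilon)^2/6$.

\section{Discussion}\label{sec:discussion}

The proof uses quantum mechanics in only one way: a phase acts linearly on a state space of small dimension, in a manner that assigns probabilities to histories. It uses time in only one way as well, as an upper bound on the number of left phases in Lemma~\ref{lem:rare}. Theorem~\ref{thm:main} therefore remains true if $T$ merely bounds the expected number of left phases at every cut, provided that the machine halts almost surely.

The polynomial relation between $T(n)$ and $D_L(n)$ cannot be improved in general, since the algorithm of \cite{AW02} for $L_{pal}$ runs in time $2^{O(n)}=D_{L_{pal}}(n)^{O(1)}$. The degree of the polynomial, however, comes from counting all the parameters of a table, and we do not know whether a machine can make use of all of them.

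\begin{openProb}
For a bounded-error 2QCFA with $k$ quantum basis states and $d$ classical states that recognizes a nonregular language $L$, can $\limsup_{n\to\infty}\log D_L(n)/\log T(n)$ be of order $k^4d^2$?
\end{openProb}

\end{document}
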